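\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}{Definition}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\les}{\lesssim}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\XX}{\mathbb X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tV}{\widetilde V}
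\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\ddt}{\frac{d}{dt}}

\title{Uniform regularity below the scaling for the compressible Navier--Stokes system with low Mach number in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional isentropic Navier--Stokes system at low Mach number, with Navier-slip walls and large ill-prepared data. In every smooth bounded domain, strong solutions exist on a time interval independent of the Mach number if the incompressible part of the data lies in a compact subset of $H^{1/2}$ and the acoustic part is bounded in $H^s$ for some $s>1/6$. This is below the scaling exponent $1/2$, and recent spectral cluster bounds lower the threshold to $1/12$. The $H^1$ and $H^2$ norms may grow like suitable negative powers of the Mach number, and the only compatibility condition is the boundary condition itself. In a periodic channel, bounded acoustic energy is enough, and the solution exists as long as the incompressible one.
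\end{abstract}
\maketitle

\section{Introduction}

This paper deals with strong solutions of the system
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\p_t\rho+\div(\rho u)=0,\\
&\rho(\p_tu+u\cdot\na u)-\cL u+\ep^{-2}\na P(\rho)=0,\qquad (t,x)\in\mathbb R_+\times\Omega,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{aligned}\right.
\end{equation}
when the Mach number $\ep$ is small. Here $\Omega$ is a bounded connected $C^\infty$ domain of $\mathbb R^3$, or the \emph{channel} $\mathbb T^2\times(0,1)$. The viscous term is
\[
\cL u=\mu\Delta u+(\mu+\lambda)\na\div u=\nu\na\div u-\mu\curl\curl u,\qquad \mu>0,\quad\nu=2\mu+\lambda>0.
\]
The pressure is smooth and $P'>0$. After multiplying $\rho,\ep,\mu,\lambda$ by constants, we may assume that the reference density is $1$ and that $P'(1)=1$. On the wall we impose Navier's condition
\begin{equation}\label{BC}
u\cdot n=0,\qquad \Pi(\mathbb Su\,n)+a\Pi u=0\quad\text{on }\p\Omega,
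\end{equation}
where $n$ is the outer unit normal, $\Pi$ the tangential projection, $\mathbb Su$ the symmetric gradient and $a\in\mathbb R$. The expected limit is
\begin{equation}\label{INS}
\p_t\bar u+\bar u\cdot\na\bar u-\mu\Delta\bar u+\na\bar p=0,\qquad\div\bar u=0,\qquad\bar u\text{ satisfies \eqref{BC}}.
\end{equation}
The data are ill-prepared: $(\rho_0-1)/\ep$ and the gradient part of $u_0$ are of order one, so that the flow carries sound waves of amplitude $1$ and speed $1/\ep$. We ask how rough these waves can be if the lifespan is to stay bounded from below as $\ep\to0$.

For smooth solutions in the whole space, the limit was justified by Klainerman and Majda \cite{KM} and, for ill-prepared data, by Ukai \cite{Uk}. Lions and Masmoudi \cite{LM} treated weak solutions of finite energy, and Desjardins and Grenier \cite{DG} used Strichartz estimates to obtain their strong convergence in the whole space. Danchin developed the theory of strong solutions at or near the scaling regularity, which is $H^{1/2}$ for the velocity, in the whole space \cite{D1} and on the torus \cite{D2}; see also Fujii \cite{Fu}. On the torus the sound waves persist. They obey a resonant system, whose global solvability was observed by Masmoudi \cite{Ma}.

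In bounded domains, the work closest to ours is that of Masmoudi, Rousset and Sun \cite{MRS}. They obtain a uniform lifespan for \eqref{CNS}--\eqref{BC} when $m\ge6$ conormal derivatives of the data, and $m-1$ of their gradient, are uniformly bounded, under compatibility conditions of order $m$. Sun \cite{Su} extended this to the full system and to small viscosity. For the condition $n\times\curl u=0$, uniform estimates in ordinary Sobolev spaces are due to Ou and Yang \cite{OY}. Ou and Wang \cite{OW} recently added gravity, for data bounded in $H^2$ and in weighted higher norms. Related problems with no-slip walls are studied in \cite{MSWZ,GJJO}. To our knowledge, all previous results on strong solutions in bounded or periodic domains require the acoustic data to be bounded at or above the scaling regularity.

We show that this is not necessary. Trapped sound does not decay by dispersion, but it cannot remain concentrated for more than a small fraction of the time. This improves the Sobolev inequalities that it satisfies on average.

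\subsection{Function spaces and notations}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $L^p_tB=L^p(0,t;B)$. Let $\QQ$ be the orthogonal projection of $L^2(\Omega)^3$ onto gradients and $\PP=\mathrm{Id}-\QQ$. Both are bounded on $H^r(\Omega)$ for $r\geq0$. We set
\[
\si=\frac{\rho-1}\ep,\quad U=(\si,u),\quad\omega=\curl u,\quad v=\PP u,\quad w=\QQ u,\quad V=(\si,w),
\]
and call $v$ the incompressible part and $V$ the acoustic part. A \emph{strong solution} on $[0,T]$ is a solution with $\rho>0$, $U\in C([0,T];H^2)$ and $u\in L^2_TH^3$. Its size is measured by
\[
E=\|U\|_{H^1}+\ep\|U\|_{H^2},\qquad D=\|U\|_{H^2}+\ep\|u\|_{H^3},\qquad X(t)=\sup_{[0,t]}E+\|D\|_{L^2(0,t)}.
\]

Let $\cV^r=\PP L^2\cap H^r$ for $0\le r\le1$. By the Fujita--Kato theory \cite{FK}, each datum in $\cV^{1/2}$ gives a unique maximal solution of \eqref{INS} in $C_tH^{1/2}\cap L^4_tH^1$, which depends continuously on the datum. For a compact set $\cK\subset\cV^{1/2}$, let $T^*(\cK)\in(0,\infty]$ be the infimum of the corresponding lifespans.

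Finally, $\Lambda=\sqrt{-\Delta}$ with the Neumann condition. For dyadic $N\ge1$ we set $P_N=\mathbf 1_{[N,2N)}(1+\Lambda)$, $P_{\le N}=\sum_{N'\le N}P_{N'}$ and $P_{>N}=\mathrm{Id}-P_{\le N}$.

\subsection{Main results and strategy of the proof}
The regularity threshold is determined by a linear estimate.

\begin{definition}
A number $s_0\in[0,1/6]$ is \emph{admissible} for $\Omega$ if, for all $N$ and $\phi$,
\begin{equation}\label{adm}
\|e^{i\tau\Lambda}P_N\phi\|_{L^3((0,1)\times\Omega)}\le CN^{(1+s_0)/3}\|\phi\|.
\end{equation}
\end{definition}

We check the following facts in the appendix.
\begin{itemize}
\item $s_0=1/6$ is admissible for every $\Omega$, by the estimates of Blair, Smith and Sogge \cite{BSS}.
\item $s_0=1/12$ is admissible for every $\Omega$, by the spectral cluster bounds conjectured by Smith and Sogge \cite{SS} and proved in the recent preprint \cite{cl}. Nothing else in this paper depends on that preprint.
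\item $s_0=0$ is admissible for the channel.
\end{itemize}

\begin{definition}
Let $M>0$ and let $\cK\subset\cV^{1/2}$ be compact. The class $\mathcal Y^\ep_{s,\alpha}(M,\cK)$ consists of the $U_0=(\si_0,u_0)\in H^2(\Omega)^4$ such that $u_0$ satisfies \eqref{BC} and
\[
\PP u_0\in\cK,\qquad\|U_0\|_{H^s}+\ep^\alpha\big(\|U_0\|_{H^1}+\ep\|U_0\|_{H^2}\big)\le M.
\]
\end{definition}

\begin{thm}[Uniform estimates]\label{thm1}
Let $s_0$ be admissible for $\Omega$, let $s_0<s<1/2$ and $\alpha=3/8$. For all $M$ and $\cK$ there are $T_0\in(0,T^*(\cK))$, $\ep_0>0$ and $C$ with the following property. If $\ep\le\ep_0$ and $U_0\in\mathcal Y^\ep_{s,\alpha}(M,\cK)$, then \eqref{CNS}--\eqref{BC} has a unique strong solution on $[0,T_0]$, and
\begin{equation}\label{main}
\|U\|_{L^\infty_{T_0}H^s}+\|U\|_{L^2_{T_0}H^{1+s}}+\ep^\alpha X(T_0)\le C.
\end{equation}
\end{thm}

When \eqref{adm} holds without loss, we reach the energy space and the whole incompressible lifespan.

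\begin{thm}[Finite acoustic energy]\label{thm2}
Let $\Omega$ be the channel, $s=0$ and $1/3\le\alpha<1/2$. For all $M$, all $\cK$ and every $T_0<T^*(\cK)$, there are $\ep_0$ and $C$ such that the conclusion of Theorem \ref{thm1} holds. If $a>0$ and $T^*(\cK)=\infty$, the solution is global for $\ep$ small enough.

The first assertion also holds, with $\alpha=3/8$, in every domain for which $0$ is admissible.
\end{thm}

\begin{rmk}
The hypotheses of \cite[Theorem 1.1]{MRS} contain the bound $\|U_0\|_{H^1}+\ep\|U_0\|_{H^2}\le C$. (The pressure is used there in place of the density, which does not affect this bound.) This bound and \eqref{BC} already imply our hypotheses. More generally, every $U_0\in H^s$ with $\PP u_0\in H^{1/2}$ is a limit of data covered by Theorem \ref{thm1}: approximate it, slowly enough, by $H^2$ fields satisfying \eqref{BC}. The uniform conormal and Lipschitz bounds of \cite{MRS} fail for such data already at $t=0$, and \eqref{main} takes their place.
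\end{rmk}

\begin{rmk}
The statement one would most like is Theorem \ref{thm2} in every smooth bounded domain. We do not prove it, and we do not know for which curved domains $0$ is admissible. The value $3/8$ is not meant to be optimal.
\end{rmk}

\begin{thm}[Convergence]\label{thm3}
In the setting of Theorem \ref{thm1} or \ref{thm2}, let $\bar u$ solve \eqref{INS} with datum $\PP u_0$. As $\ep\to0$, uniformly with respect to the data,
\[
\|\rho-1\|_{L^\infty((0,T_0)\times\Omega)}+\|\PP u-\bar u\|_{L^\infty_{T_0}H^{1/2}\cap L^4_{T_0}H^1}\to0,\qquad\QQ u\rightharpoonup0\ \text{ in }L^2_{T_0}H^1.
\]
\end{thm}

\begin{rmk}
In the channel, the range $\alpha<1/2$ is sharp for this conclusion. Let $\phi,\psi\in C_c^\infty(\mathbb R^3)$ with $\phi>-1$, $\phi\neq0$, and let $x_0\in\Omega$. The data $U_0=\ep^{-1}(\phi,\na\psi)((x-x_0)/\ep)$ belong to $\mathcal Y^\ep_{0,1/2}(M,\{0\})$ for some $M$, and $\|\rho_0-1\|_{L^\infty}=\|\phi\|_{L^\infty}$. After rescaling, they are arbitrary irrotational data at Mach number one.
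\end{rmk}

Let us describe the mechanism. A sound wave of frequency $N$ is damped in a time $N^{-2}$ and crosses $\Omega$ in a time $\ep$. For $N\ll\ep^{-1/2}$ it is therefore almost a free wave during each crossing. On average over one crossing, \eqref{adm} then gives
\begin{equation}\label{heur}
\|\na V\|_{L^3}^3\les\|V\|_{H^{1+s_0}}\|V\|_{H^1}\|V\|_{H^2},
\end{equation}
whereas the Sobolev inequality has $1/2$ in place of $s_0$. For $s_0=0$, \eqref{heur} is the inequality behind the global regularity of two-dimensional flows. The idea of summing Strichartz estimates over short time intervals comes from dispersive equations; see Burq, G\'erard and Tzvetkov \cite{BGT} and Koch and Tzvetkov \cite{KT}.

\medskip
\textbf{Outline of the proof.} We assume that $X\le\ep^{-\gamma}$ for some $\gamma\in(\alpha,1/2)$ and improve this bound.

\textbf{Steps 1 and 2: energy estimates.} We bound $U$ in the energy space, and $X^2$ by the integral of $|\na U|^3$. As in \cite{MRS}, we differentiate with $\ep\p_t$ and use a damped transport equation for the density. The viscous boundary layer is lifted at the scale $\ep^{2/3}$, at a cost that the weight $\ep^\alpha$ absorbs.

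\textbf{Step 3: the incompressible part.} The velocity $w$ which transports $v$ is not controlled in a scaling-critical norm. However, it is essentially the time derivative of a small displacement. We remove it by correcting the energy, in the spirit of Schochet's method \cite{Sc}.

\textbf{Steps 4 and 5: the acoustic part.} We approximate $V$ by a piecewise free wave and propagate its $H^s$ norm. A rigorous form of \eqref{heur} then closes the estimate of $X$.

\medskip
\textbf{Organization of the paper.} The a priori estimate is stated in Section 2 and proved in Sections 3 and 4. Sections 5 and 6 contain the proofs of the theorems. The wave estimates are collected in the appendix.

\section{Uniform estimates}

We treat both theorems together, with $s=s_0=0$ in the case of Theorem \ref{thm2}. Fix $T<T^*(\cK)$, and fix $\ka\in(s_0,1/3)$ and $\gamma$ such that
\begin{equation}\label{param}
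\frac13\le\alpha<\gamma<\frac{1-\ka}{2+\ka(1-\ka)}.
\end{equation}
For Theorem \ref{thm2} in the channel we take $\ka$ close to $0$. In the other cases we take $\ka$ slightly larger than $1/6$. This is possible because the right side of \eqref{param} equals $30/77>3/8$ at $\ka=1/6$.

Implicit constants may depend on $\Omega$, the coefficients, the exponents, $M$, $\cK$ and $T$. They do not depend on $\ep$, on $U_0\in\mathcal Y^\ep_{s,\alpha}(M,\cK)$ or on the time $T'$ below. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\ep$, with the same uniformity. We always take $\ep$ small.

\begin{prop}\label{apriori}
There is $T_0\in(0,T]$, equal to $T$ if $s=s_0=0$, such that the following holds. If $T'\le T_0$ and $U$ is a strong solution on $[0,T']$ with $U_0\in\mathcal Y^\ep_{s,\alpha}(M,\cK)$ and
\begin{equation}\label{boot}
X(T')\le\ep^{-\gamma},
\end{equation}
then $\|U\|_{L^\infty_{T'}H^s\cap L^2_{T'}H^{1+s}}+\ep^\alpha X(T')\les1$.
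\end{prop}

In Sections 3 and 4 we assume \eqref{boot} for some $T'\le T$. We let $t\le T'$, and write $X=X(t)$ and $\delta=\ep^{1/2-\gamma}=o(1)$.

\section{Uniform estimates: energy norms}

\subsection{Preliminaries}
Differentiating $u\cdot n=0$ along the boundary shows that the second condition in \eqref{BC} reads $n\times\omega=Bu$, where $B=2(a\,\mathrm{Id}-dn)$ is symmetric on the tangent plane. Fix a smooth matrix field $\beta$ on $\overline\Omega$ with $\beta y=(B\Pi y)\times n$ on $\p\Omega$. Then $n\times(\omega-\beta u)=0$ on $\p\Omega$. The curl of a field with zero tangential trace is orthogonal to gradients, so
\begin{equation}\label{Qcurl}
\QQ\curl\omega=\QQ\curl(\beta u).
\end{equation}
For $\phi\in H^1$ with $\phi\cdot n=0$ we have
\[
-\int_\Omega\cL u\cdot\phi=\fa(u,\phi):=\int_\Omega(\nu\div u\div\phi+\mu\curl u\cdot\curl\phi)+\mu\int_{\p\Omega}Bu\cdot\phi.
\]
We use the trace inequality $\|\phi\|^2_{L^2(\p\Omega)}\les\|\phi\|\|\phi\|_{H^1}$ and the classical estimate
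\begin{equation}\label{divcurl}
\|y\|_{H^{j+1}}\les\|\div y\|_{H^j}+\|\curl y\|_{H^j}+\|y\|\qquad\text{if $y\cdot n=0$ or $y\times n=0$ on }\p\Omega.
\end{equation}
They give $\fa(\phi,\phi)\ge c\|\phi\|_{H^1}^2-C\|\phi\|^2$. Applying \eqref{divcurl} to $u$ and to $\omega-\beta u$, we also get
\begin{equation}\label{ell}
\|u\|_{H^{j+2}}\les\|\na\div u\|_{H^j}+\|\curl\omega\|_{H^j}+\|u\|_{H^{j+1}},\qquad j=0,1.
\end{equation}

Let $\|\phi\|_\cM=\|\phi\|_{L^\infty}+\|\na\phi\|_{L^3}$. Then $\|\phi\|_\cM^2\les\|\phi\|_{H^1}\|\phi\|_{H^2}$, and $\|\phi\psi\|_{H^j}\les\|\phi\|_\cM\|\psi\|_{H^j}$ for $j=0,1$. With $\Theta=\|U\|_{H^1}^{1/2}\|U\|_{H^2}^{1/2}$, assumption \eqref{boot} yields
\begin{equation}\label{small}
\|U\|_\cM\les\Theta,\qquad\ep\Theta\le\ep^{1/2}E\le\delta,\qquad\|\Theta\|_{L^4_t}\le X,\qquad\ep X^2\le\delta^2.
\end{equation}
In particular $|\rho-1|\les\delta$. Define the smooth function $\pi$ by $\int_1^{1+y}P'(\varrho)\varrho^{-1}d\varrho=y+y^2\pi(y)$. System \eqref{CNS} becomes
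\begin{equation}\label{sys}
\begin{aligned}
\p_t\si+\ep^{-1}\div u&=f:=-\div(\si u),\\
\p_tu+\ep^{-1}\na\si-\cL u&=g:=-u\cdot\na u-\na\big(\si^2\pi(\ep\si)\big)+(\rho^{-1}-1)\cL u.
\end{aligned}
\end{equation}
Both $\ep f$ and $\ep g$ are sums of terms $\Phi(\ep U)\na U$ and $\Phi(\ep U)\ep\na^2u$, with $\Phi$ smooth and $\Phi(0)=0$. Hence
\begin{equation}\label{fg}
\ep\|(f,g)\|\les\delta E,\qquad\ep\|(f,g)\|_{H^1}\les\delta D.
\end{equation}
Moreover,
\begin{equation}\label{stream}
\|(\rho^{-1}-1)\cL u\|_{L^2_tL^{3/2}}\les\ep\|\si\|_{L^\infty_tL^6}\|u\|_{L^2_tH^2}\les\delta^2.
\end{equation}

\subsection{Step 1: the basic energy}
\begin{lem}\label{energy}
We have $\|U\|_{L^\infty_tL^2}+\|E\|_{L^2_t}\les1$.
\end{lem}
\begin{proof}
Let $H''(\rho)=P'(\rho)/\rho$ and $H(1)=H'(1)=0$. The identity
\begin{equation}\label{enid}
\ddt\int_\Omega\Big(\frac12\rho|u|^2+\ep^{-2}H(\rho)\Big)+\fa(u,u)=0
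\end{equation}
bounds $U$ in $L^\infty_tL^2$ and $u$ in $L^2_tH^1$. By \eqref{sys},
\[
\ep\ddt\int_\Omega u\cdot\na\si+\|\na\si\|^2=\|\div u\|^2+\ep\int_\Omega\big((\cL u+g)\cdot\na\si-f\div u\big).
\]
Integrating and using \eqref{fg} and $\ep X\le1$, we get $\|\na\si\|_{L^2_tL^2}\les1+\delta\|E\|_{L^2_t}$. Since $E\le\|U\|_{H^1}+\ep D$, the lemma follows.
\end{proof}

\subsection{Step 2: the weighted norm}
\begin{prop}\label{cubic}
We have $X^2\les\ep^{-2\alpha}+\int_0^t\|\na U\|_{L^3}^3$.
\end{prop}
\begin{proof}
Let $R^2=\ep^{-2\alpha}+\int_0^t\|\na U\|^3_{L^3}+\delta X^2$. It is enough to show that $X\les R$.

\emph{The time derivative.} The field $\dot U=(\dot\si,\dot u)=\ep\p_tU$ satisfies $|\dot U|\les|\na U|+\ep|\na^2u|$ and
\begin{align*}
(\p_t+u\cdot\na)\dot\si+\ep^{-1}\rho\div\dot u&=-\dot u\cdot\na\si-\dot\si\div u,\\
\rho(\p_t+u\cdot\na)\dot u+\ep^{-1}\na(P'(\rho)\dot\si)-\cL\dot u&=-\rho\dot u\cdot\na u-\dot\si(\dot u+\ep u\cdot\na u).
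\end{align*}
The second equation holds in the variational sense given by $\fa$. The field $\dot u$ is tangent to $\p\Omega$ and belongs to $L^2_tH^1$. We test the two equations with $b_0\dot\si$ and $\dot u$, where $b_0=P'(\rho)/\rho$. The singular terms cancel, and $|\p_tb_0+\div(b_0u)|\les|\div u|$. Thus
\[
\frac12\ddt\int_\Omega(b_0\dot\si^2+\rho|\dot u|^2)+\fa(\dot u,\dot u)\les\|\na U\|_{L^3}^3+\ep^3\|u\|_{H^2}^{3/2}\|u\|_{H^3}^{3/2}\les\|\na U\|_{L^3}^3+\delta D^2.
\]
As $\|\dot U\|\les E$, Lemma \ref{energy} gives
\begin{equation}\label{dot}
\|\dot U\|_{L^\infty_tL^2}+\|\dot u\|_{L^2_tH^1}\les R.
\end{equation}

\emph{The density.} We use the effective viscous flux $G=\si-\ep\nu\div u$ (see Hoff \cite{H1}). It satisfies
\[
\na G+\ep\mu\curl\omega=\ep g-\dot u.
\]
Applying $\QQ$ and using \eqref{Qcurl}, \eqref{fg} and \eqref{dot}, we bound $\na G$, and then $\ep\curl\omega$:
\begin{equation}\label{G}
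\|(\na G,\ep\curl\omega)\|_{L^\infty_tL^2\cap L^2_tH^1}\les R.
\end{equation}
The mass equation reads $\nu\ep^2(\p_t+u\cdot\na)\si+\si=G-\nu\ep^2\si\div u$. The field $u$ is tangent to $\p\Omega$ and lies in $L^2_tW^{1,\infty}$, so the transport energy estimate gives, for $j=1,2$,
\[
\nu\ep^2\ddt\|\na^j\si\|^2+\|\na^j\si\|^2\les\|\na^jG\|^2+I_j^2,\qquad I_j=\ep^2\sum_{i=0}^j\big\||\na^i\si|\,|\na^{j+1-i}u|\big\|.
\]
The terms with $i\le1$ are $O(\ep^2\Theta\|u\|_{H^{j+1}})$. The term $i=j=2$ is $O(\ep^{1/2}ED)$, because $\|\na u\|_{L^\infty}\les\ep^{-1/2}D$. Hence $I_1\les\delta E$ and $I_2\les\delta D$. We use the comparison principle for $j=1$ and integrate in time for $j=2$. This gives
\begin{equation}\label{sig}
\|\na\si\|_{L^\infty_tL^2}+\ep\|\na^2\si\|_{L^\infty_tL^2}+\|\na^2\si\|_{L^2_tL^2}\les R.
\end{equation}
Since $\ep\nu\na\div u=\na(\si-G)$, estimates \eqref{ell}, \eqref{G} and \eqref{sig} imply
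\begin{equation}\label{top}
\ep\|u\|_{L^\infty_tH^2\cap L^2_tH^3}\les R.
\end{equation}

\emph{The divergence.} Let $\vartheta=\div u=\ep f-\dot\si$. Then $\|\vartheta\|_{L^\infty_tL^2}\les R$. Let $\phi\mapsto\phi^\sharp$ be a linear extension operator to $\mathbb R^3$ (or to $\mathbb T^2\times\mathbb R$) which is bounded on $L^2$, $H^1$ and $H^2$. Integrating over the extended domain, we have
\[
\int|\na\vartheta^\sharp|^2=\ep\ddt\int\vartheta^\sharp\Delta\si^\sharp-\int(\div\dot u)^\sharp\Delta\si^\sharp+\ep\int\na f^\sharp\cdot\na\vartheta^\sharp.
\]
By \eqref{fg}, \eqref{dot} and \eqref{sig}, the time integral of the right side is $O(R^2)$. Therefore
\begin{equation}\label{divu}
\|\div u\|_{L^\infty_tL^2\cap L^2_tH^1}\les R.
\end{equation}

\emph{The vorticity.} Let $d$ be the distance to $\p\Omega$, $\ell=\ep^{2/3}$ and $\chi=\chi_0(d/\ell)$, where $\chi_0\in C_c^\infty([0,1))$ and $\chi_0(0)=1$. Recall that
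\[
\|\phi\|_{L^2(d<\ell)}\les\ell^{1/2}\|\phi\|_{H^1},\qquad\text{and}\quad\|\phi\|_{L^2(d<\ell)}\les\ell\|\phi\|_{H^1}\ \text{ if }\phi|_{\p\Omega}=0.
\]
In particular $\|\chi\beta u\|_{H^1}\les\ep^{-1/3}\|u\|_{H^1}$. The field $y=\omega-\chi\beta u$ is normal to $\p\Omega$, so \eqref{divcurl} gives $\|y\|_{H^1}\les\|\curl y\|+\ep^{-1/3}\|u\|_{H^1}$. We test
\[
\p_t\omega+u\cdot\na\omega+\omega\div u-\omega\cdot\na u=\curl\big(-\mu\curl\omega+(\rho^{-1}-1)\cL u\big)
\]
with $y$. Hardy's inequality gives $\|u\cdot\na\chi\|_{L^3}\les\|u\|_{W^{1,3}}$, and $\int(u\cdot\na y)\cdot y=-\frac12\int|y|^2\div u$. Consequently
\begin{multline*}
\frac12\ddt\|y\|^2+\mu\|\curl y\|^2=-\frac1\ep\int_\Omega\chi\,\dot u\cdot\beta^Ty\\
+\int_\Omega\big((\rho^{-1}-1)\cL u-\mu\curl(\chi\beta u)\big)\cdot\curl y+O(\|u\|_{W^{1,3}}^3).
\end{multline*}
On $\p\Omega$ the range of $\beta$ is tangent, so $\beta^Ty=0$ there. The first term on the right is thus bounded by $C\ep^{-1}\ell^{3/2}\|\dot u\|_{H^1}\|y\|_{H^1}=C\|\dot u\|_{H^1}\|y\|_{H^1}$. We arrive at
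\[
\ddt\|y\|^2+\mu\|\curl y\|^2\les\|\dot u\|_{H^1}^2+\ep^{-2/3}\|u\|_{H^1}^2+\delta^2D^2+\|u\|^3_{W^{1,3}}.
\]
Lemma \ref{energy} gives $\int_0^t\|u\|_{L^3}^3\les1$. Since $\alpha\ge1/3$, we conclude that
\[
\|\omega\|_{L^\infty_tL^2}+\|\curl\omega\|_{L^2_tL^2}\les R.
\]
With \eqref{divu}, \eqref{divcurl} and \eqref{ell}, this bounds $u$ in $L^\infty_tH^1\cap L^2_tH^2$ by $CR$. The other terms of $X$ are covered by \eqref{sig}, \eqref{top} and Lemma \ref{energy}.
\end{proof}

\subsection{Step 3: the incompressible part}
Let $A$ be the self-adjoint operator on $\cV^0$ defined by the restriction of $\fa$ to $\cV^1$. By the regularity theory for the Stokes system with slip conditions \cite{BdV}, its domain consists of the $z\in\cV^0\cap H^2$ satisfying \eqref{BC}, and $Az=\mu\PP\curl\curl z$. Its eigenfunctions are smooth on $\overline\Omega$. For $-1\le r\le2$, let $\cV^r$ be the space with norm $\|(A+c)^{r/2}z\|$, where $c$ is large. By interpolation this agrees with the previous definition when $0\le r\le1$. By duality, $\PP$ maps $L^{3/2}$ into $\cV^{-1/2}$ and $L^{6/5}$ into $\cV^{-1}$.

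We write $w=m-m'$ with $m=\QQ(\rho u)$ and $m'=\ep\QQ(\si u)$. Let $\xi$ be the gradient field such that
\[
\div\xi=-\ep\Big(\si-\frac1{|\Omega|}\int_\Omega\si\Big),\qquad\xi\cdot n|_{\p\Omega}=0.
\]
The mass equation says that $m=\p_t\xi$. By \eqref{small} and Lemma \ref{energy}, for $j=0,1,2$,
\begin{equation}\label{mxi}
\|m\|_{H^j}\les\|U\|_{H^j},\qquad\|\xi\|_{H^{j+1}}\les\ep\|U\|_{H^j},\qquad\|m'\|_{L^\infty_tL^2\cap L^4_tH^1}\les\delta.
\end{equation}
Denote by $\cS^\ep(z_0,F)$ the solution on $[0,T']$ of the linear problem
\begin{equation}\label{lin}
\p_tz+Az+\PP(\curl z\times m)=F,\qquad z(0)=z_0,
\end{equation}
and by $\cS^0(z_0,F)$ the solution when $m$ is replaced by $0$. Let $\XX^r=L^\infty_t\cV^r\cap L^2_t\cV^{r+1}$. For fixed $\ep$ the field $m$ is bounded, so \eqref{lin} is well posed in $\XX^r$ for $0\le r\le1$.

\begin{lem}\label{linear}
For $0\le r\le1$ we have $\|\cS^\ep(z_0,F)\|_{\XX^r}\les\|z_0\|_{\cV^r}+\|F\|_{L^2_t\cV^{r-1}}$. Moreover, $\|(\cS^\ep-\cS^0)(z_0,F)\|_{\XX^{1/2}}=o(1)$ uniformly on compact subsets of $\cV^{1/2}\times L^2_T\cV^{-1/2}$.
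\end{lem}
\begin{proof}
The matrix $\Sigma(m)=\na m-\frac12(\div m)\mathrm{Id}$ is symmetric. If $y\in H^1$ is tangent or normal to $\p\Omega$, then $(m\cdot y)(y\cdot n)=0$ there. The formula $y\times\curl y=\frac12\na|y|^2-y\cdot\na y$ then gives
\begin{equation}\label{id}
\int_\Omega m\cdot(y\times\curl y)=\int_\Omega\Sigma(m)y\cdot y+\int_\Omega(m\cdot y)\div y.
\end{equation}
Note that $\Sigma(m)=\p_t\Sigma(\xi)$, $\|\Sigma(\xi)\|_\cM\les\ep\Theta\le\delta$ and $\|m\|_{L^\infty}\les\Theta$.

\emph{The case $r=0$.} Testing \eqref{lin} with $z$ and using \eqref{id}, we get
\[
\ddt\Big(\frac12\|z\|^2+\int_\Omega\Sigma(\xi)z\cdot z\Big)+\fa(z,z)=\langle F,z\rangle+2\langle\p_tz,\PP(\Sigma(\xi)z)\rangle.
\]
By \eqref{lin}, the last term is bounded by a multiple of
\[
\delta\big(\|z\|_{H^1}+\|F\|_{\cV^{-1}}\big)\|z\|_{H^1}+\ep\Theta^2\|z\|_{H^1}\|z\|.
\]
The corrected energy is comparable to $\|z\|^2$, and $\int_0^t\ep^2\Theta^4\le\delta^4$. Gronwall's lemma gives the claim.

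\emph{The case $r=1$.} The field $y=\curl z-\beta z$ is normal to $\p\Omega$. We have $\div y=-\div(\beta z)$ and $Az=\mu\curl y+\mu\PP\curl(\beta z)$.

Extend $n$ smoothly to $\overline\Omega$, and set $\tS(\xi)=\Sigma(\xi)+q\otimes n+n\otimes q$, where $q_i=\sum_j\xi_j\p_in_j$. Differentiating $\xi\cdot n=0$ along $\p\Omega$ shows that $\tS(\xi)n$ is normal to $\p\Omega$. Hence so is $\tS(\xi)y$. We still have $\|\tS(\xi)\|_\cM\les\ep\Theta$ and $\p_t\tS(\xi)=\tS(m)$. By \eqref{id},
\[
\int_\Omega(\curl z\times m)\cdot Az=-\mu\int_\Omega\tS(m)y\cdot y+O\big(\|m\|_{L^3}\|z\|_{H^1}\|z\|_{H^2}\big).
\]
Since $\tS(\xi)y$ has no tangential trace,
\[
\int_\Omega\tS(m)y\cdot y=\ddt\int_\Omega\tS(\xi)y\cdot y-2\int_\Omega\p_tz\cdot(\curl-\beta^T)\big(\tS(\xi)y\big),
\]
as one checks by regularizing $z$ in time. The last integral is $O(\ep\Theta\|\p_tz\|\|z\|_{H^2})$, and $\|\p_tz\|\les\|F\|+\|z\|_{H^2}+\Theta\|z\|_{H^1}$. Testing \eqref{lin} with $Az$ therefore gives
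\[
\ddt\Big(\frac12\fa(z,z)-\mu\int_\Omega\tS(\xi)y\cdot y\Big)+\frac12\|Az\|^2\les\|F\|^2+\big(1+\|m\|_{L^3}^2+\ep^2\Theta^4\big)\|z\|_{H^1}^2.
\]
The coefficient on the right is bounded in $L^1_t$, and $\|z\|$ is already controlled. This proves the case $r=1$. The other values of $r$ follow by interpolation.

\emph{Convergence.} By the uniform bound and density, it suffices to consider one fixed pair $(z_0,F)$ for which $z^0=\cS^0(z_0,F)$ is a finite combination of eigenfunctions of $A$ with $C^1$ coefficients. Then
\[
e=\cS^\ep(z_0,F)-z^0=-\cS^\ep\big(0,\PP(\curl z^0\times m)\big)
\]
is bounded in $\XX^1$. The corrector $z^1=\PP(\curl z^0\times\xi)$ is $O(\ep)$ in $L^\infty_tH^1$. The sum $e+z^1$ solves \eqref{lin} with datum $z^1(0)$ and source
\[
Az^1+\PP(\curl z^1\times m)+\PP(\curl\p_tz^0\times\xi),
\]
which is $O(\ep)$ in $L^2_t\cV^{-1}$. Hence $\|e\|_{\XX^0}\les\ep$, and $\|e\|_{\XX^{1/2}}\les\ep^{1/2}$.
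\end{proof}

\begin{prop}\label{incomp}
Let $\bar u$ solve \eqref{INS} with datum $\PP u_0$. Then
\[
\|v-\bar u\|_{L^\infty_tH^{1/2}\cap L^4_tH^1}=o(1),\qquad\|v\|_{L^\infty_tH^{1/2}\cap L^4_tH^1\cap L^2_tH^{1+s}}\les1.
\]
\end{prop}
\begin{proof}
For $\phi\in\cV^1$ we have $\fa(w,\phi)=\mu\int_{\p\Omega}Bw\cdot\phi=:\langle\mathcal Bw,\phi\rangle$. Testing \eqref{sys} with such $\phi$ gives
\[
\p_tv+Av+\PP(\omega\times u)=-\mathcal Bw+\PP\big((\rho^{-1}-1)\cL u\big).
\]
We first estimate the boundary layer $b(t)=-\int_0^te^{-(t-\tau)A}\mathcal Bw(\tau)\,d\tau$. By duality and the trace inequality,
\[
\|A^je^{-\tau A}\mathcal By\|_{H^1}\les\tau^{-3/4-j}\|y\|_{L^2(\p\Omega)},\qquad j=0,1,\quad0<\tau\le T.
\]
By \eqref{mxi}, the trace of $m'$ is $O(\delta)$ in $L^8_tL^2(\p\Omega)$. Since $\tau^{-3/4}\in L^{8/7}(0,T)$, it contributes $O(\delta)$ to $\|b(t)\|_{H^1}$. The traces of $m$ and $\xi$ are $O(\ep^{-1/4})$ and $O(\ep)$ in $L^\infty_tL^2(\p\Omega)$. We estimate the contribution of $m=\p_t\xi$ directly where $t-\tau<h$, and after an integration by parts in $\tau$ elsewhere. The result is $O(h^{1/4}\ep^{-1/4}+h^{-3/4}\ep)$. The choice $h=\ep^{5/4}$ yields
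\[
\|b\|_{L^\infty_tH^1}\les\delta+\ep^{1/16}.
\]

Now $v-b=\cS^\ep(\PP u_0,F^\ep)$ and $\bar u=\cS^0(\PP u_0,\bar F)$, where $\bar F=-\PP(\curl\bar u\times\bar u)$ and
\[
F^\ep=\PP\big(-\omega\times v+\omega\times m'-\curl b\times m+(\rho^{-1}-1)\cL u\big).
\]
We use $\|\curl y\times y'\|_{L^{3/2}}\les\|y\|_{H^1}\|y'\|_{H^1}$. As $\PP u_0$ runs over $\cK$, $\bar u$ runs over a compact subset of $L^4_TH^1$, and so $\bar F$ runs over a compact subset of $L^2_T\cV^{-1/2}$. Let $e=v-\bar u$ and $\phi(t)=\|e\|_{L^4_tH^1}$. Lemma \ref{linear}, \eqref{stream} and \eqref{mxi} give
\[
\|e\|_{L^\infty_tH^{1/2}}+\phi(t)\les o(1)(1+\phi(t))+\phi(t)^2+\Big(\int_0^t\|\bar u\|_{H^1}^2\|e\|_{H^1}^2\Big)^{1/2}.
\]
Split $[0,T]$ into a bounded number of intervals $[t_j,t_{j+1}]$ on which the $L^4H^1$ norm of $\bar u$ is small. For $t$ in such an interval, absorption gives $\phi(t)\les o(1)+\phi(t_j)+\phi(t)^2$. By continuity and induction on $j$, we get $\phi(t)=o(1)$. The first assertion follows.

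Finally, $v-b$ is bounded in $\XX^{1/2}$. Since $s<1/2$, we have $\|\mathcal Bw\|_{\cV^{s-1}}\les\|w\|_{H^1}$, so $b$ is bounded in $L^2_t\cV^{1+s}$.
\end{proof}

\section{Uniform estimates: the acoustic part}

\subsection{Spectral decomposition}
Let $(e_k)_{k\ge0}$ be an orthonormal basis of Neumann eigenfunctions, with $\Lambda e_k=\Lambda_ke_k$ and $\Lambda_0=0$. The space $\cH=L^2\times\QQ L^2$ has the orthonormal basis $(e_k,0)$, $k\geq0$, and $(0,\na e_k/\Lambda_k)$, $k\ge1$. We denote the coordinates of $V$ by $\hat\si_k,\hat w_k$, with $\hat w_0=0$. We let $\Lambda$, and hence $P_N$, act on $\cH$ by multiplying both coordinates by $\Lambda_k$. The norm of $\cH^r$ and its $\ell^1$ variant are
\[
|V|_r=\|(1+\Lambda^2)^{r/2}V\|,\qquad[V]_r=\sum_NN^r\|P_NV\|.
\]
Splitting the last sum gives
\begin{equation}\label{interp}
[V]_{(1-\vartheta)r_0+\vartheta r_1}\les|V|_{r_0}^{1-\vartheta}|V|_{r_1}^\vartheta,\qquad r_0<r_1,\quad0<\vartheta<1.
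\end{equation}
By the classical description of the domains of the powers of $\Lambda$, we have $\|V\|_{H^r}\les|V|_r$ for $0\le r\le2$. The converse holds for $0\le r<1/2$, and for $r=1$ if $w\cdot n=0$.

The operator $L(\si,w)=(\div w,\na\si)$ is skew-adjoint on $\cH$, with domain $\cH^1$, and $L^2=-\Lambda^2$. By \eqref{sys},
\[
\p_tV+\ep^{-1}LV=F:=\big(f,\QQ(\cL u+g)\big).
\]
Since $\|F\|\les D+\|V\|_{L^\infty}E+\|v\|_{H^1}\Theta$, Proposition \ref{incomp} gives
\begin{equation}\label{F}
\|F\|_{L^2_tL^2}\les\big(1+\|V\|_{L^2_tL^\infty}\big)X.
\end{equation}

Set $\theta=(1+s_0)/3$. Lemma \ref{str} in the appendix states that, if $W=P_NW\in\cH$ and $J$ is an interval with $|J|\le\ep$, then
\begin{align}
\|e^{\pm i\tau\Lambda/\ep}W\|_{L^3(J;W^{j,3})}&\les\ep^{1/3}N^{j+\theta}\|W\|,\qquad j=0,1,\label{S3}\\
\|e^{\pm i\tau\Lambda/\ep}W\|_{L^2(J;L^\infty)}&\les|J|^\ka\ep^{1/2-\ka}N^{1+\ka}\|W\|.\label{Sinf}
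\end{align}
The same bounds hold for $e^{-\tau L/\ep}W$, which is a sum of two such waves.

The density does not satisfy the Neumann condition, but the defect only matters at frequencies above $1/\ep$.

\begin{lem}\label{decay}
For all $N$ we have $|P_{\le N}V|_2\les(1+\ep N)^{1/2}D$.
\end{lem}
\begin{proof}
For $w$, use $\Lambda_k\hat w_k=-\int e_k\div u$. For $\si$, let $\phi=P_{\le N}\phi$ be a scalar function. By Green's formula and the trace inequality,
\[
\Big|\int_\Omega\si\Lambda^2\phi\Big|\les\big(\|\Delta\si\|+N^{1/2}\|\p_n\si\|_{L^2(\p\Omega)}\big)\|\phi\|.
\]
On $\p\Omega$ we have $P'(\rho)\p_n\si=\ep(\cL u-\rho u\cdot\na u)\cdot n$ and $(u\cdot\na u)\cdot n=-(u\cdot\na n)\cdot u$. Therefore
\[
\|\p_n\si\|_{L^2(\p\Omega)}\les\ep\|u\|_{H^2}^{1/2}\|u\|_{H^3}^{1/2}+\ep\|u\|_{H^1}^2\les\ep^{1/2}D.\qedhere
\]
\end{proof}

Let $N_\ep$ be the largest dyadic number not exceeding $1/\ep$. Summing over dyadic blocks, we obtain
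\begin{equation}\label{tail}
|P_{>N}V|_r\les N^{r-1}E,\qquad|P_{>N}V|_{1+r}\les N^{r-1}D\qquad(N\le N_\ep,\ 0\le r<1/2).
\end{equation}

\subsection{Step 4: approximation by free waves}
Let $K$ be the largest dyadic number such that $\ep K^2\le\ep^{\gamma\ka}$. The last inequality in \eqref{param} means that
\[
\eta:=K^{\ka-1}\ep^{-\gamma}=o(1).
\]
Consider the intervals $J_j=[j\ep,(j+1)\ep)$ with $0\le j\ep\le t$, and let $[0,t^+)$ be their union. We define
\[
\tV(\tau)=e^{-(\tau-j\ep)L/\ep}P_{\le K}V(j\ep)\quad\text{for }\tau\in J_j,\qquad Z=V-\tV\quad\text{on }[0,t].
\]
The norms $\|P_N\tV\|$ are constant on each $J_j$. Hence \eqref{Sinf} gives
\begin{equation}\label{free}
\|\tV\|^2_{L^2(J_j;L^\infty)}\les\int_{J_j}[\tV]_{1+\ka}^2.
\end{equation}

\begin{lem}\label{approx}
For $0\le r\le\ka$,
\begin{gather}
\|Z\|_{L^2_t\cH^{1+r}}+\|\tV\|_{L^2(t,t^+;\cH^{1+r})}\les K^{r-\ka}\eta,\qquad\|\tV\|_{L^2_{t^+}\cH^2}\les X,\label{Z1}\\
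\|Z\|_{L^2_tL^\infty}\les\eta,\label{Z2}\\
\|V\|_{L^2_tL^\infty}\les\ep^{-\gamma\ka},\qquad\ep K^2\|F\|_{L^2_tL^2}\les X.\label{Z3}
\end{gather}
\end{lem}
\begin{proof}
The number $S=1+\ep K^2\|V\|_{L^2_tL^\infty}$ is finite, and \eqref{F} gives $\ep K^2\|F\|_{L^2_tL^2}\les SX$. We first prove \eqref{Z1} and \eqref{Z2} with an extra factor $S$, and then show that $S\les1$.

On $J_j\cap[0,t]$ we have
\begin{equation}\label{duh}
P_{\le K}Z(\tau)=\int_{j\ep}^\tau e^{-(\tau-\tau')L/\ep}P_{\le K}F(\tau')\,d\tau'.
\end{equation}
Thus $\|P_{\le K}Z\|_{L^2_tL^2}\le\ep\|F\|_{L^2_tL^2}\les K^{-2}SX$. On $(t,t^+)$, whose length is at most $\ep\le K^{-2}$, we use $|\tV|_{1+r}\les K^rX$ for $0\le r\le1$. Together with \eqref{tail}, Lemma \ref{decay} and $K^{\ka-1}X\le\eta$, this gives \eqref{Z1} with the factor $S$.

For \eqref{Z2} we consider three ranges of frequencies. First, by \eqref{duh}, \eqref{Sinf} and Minkowski's inequality,
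\[
\|P_{\le K}Z\|_{L^2_tL^\infty}\les\ep K^{1+\ka}\|F\|_{L^2_tL^2}\les S\eta.
\]
Next let $K<N\le N_\ep$, so that $P_NZ=P_NV$. Cut $[0,t]$ into intervals $J$ of length $h=\ep(K/N)^2\le\min(\ep,N^{-2})$ and at most one shorter interval. Duhamel's formula may be started at any point of $J$, so
\[
\|P_NV\|_{L^2(J;L^\infty)}\les h^\ka\ep^{1/2-\ka}N^{1+\ka}\Big(\inf_J\|P_NV\|+h^{1/2}\|F\|_{L^2(J;L^2)}\Big).
\]
We bound the infimum by the quadratic mean on the full intervals, and by $CN^{-1}X$ on the shorter one. Summing the squares and using Lemma \ref{decay}, we get
\begin{align*}
\|P_NV\|_{L^2_tL^\infty}&\les(\ep/h)^{1/2-\ka}N^{1+\ka}\big(\|P_NV\|_{L^2_tL^2}+h^{1/2}N^{-1}X+h\|F\|_{L^2_tL^2}\big)\\
&\les K^{2\ka-1}N^{-\ka}SX.
\end{align*}
The sum over $N>K$ is $O(S\eta)$. Finally, $P_{>N_\ep}V$ is $O(\ep D)$ in $H^1$ by \eqref{tail}, and $O(D)$ in $H^2$ by Lemma \ref{decay}. So $\|P_{>N_\ep}V\|_{L^2_tL^\infty}\les\ep^{1/2}X\le\eta$. This gives \eqref{Z2} with the factor $S$.

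By \eqref{free}, \eqref{interp} and Lemma \ref{energy}, we now have
\[
\|V\|_{L^2_tL^\infty}\les S\eta+\|\tV\|_{L^2_{t^+}\cH^1}^{1-\ka}\|\tV\|_{L^2_{t^+}\cH^2}^\ka\les S\eta+(1+S\eta)^{1-\ka}(SX)^\ka.
\]
Since $\ep K^2X^\ka\le1$, it follows that $S\les1+S^\ka+\eta^{1-\ka}S$. Hence $S\les1$, which also proves \eqref{Z3}.
\end{proof}

\subsection{Step 5: the $H^s$ estimate}
This step is needed only for Theorem \ref{thm1}. Thus $s_0<s<1/2$ and $\ka>1/6$.

\begin{prop}\label{Hs}
There is $T_0\in(0,T]$ such that $Y(t):=\|V\|_{L^\infty_t\cH^s}+\|V\|_{L^2_t\cH^{1+s}}\les1$ if $T'\le T_0$.
\end{prop}
\begin{proof}
We write $F=(0,\nu\na\div w)+\cN(V)+F_1$, where
\[
\cN(V)=-\Big(\div(\si w),\ \na\big(\tfrac12|w|^2+\pi(0)\si^2\big)\Big).
\]
By \eqref{Qcurl}, the remainder is $F_1=-\big(\div(\si v),\ \na(v\cdot w)+\QQ(\omega\times w+g_1)\big)$, with
\[
g_1=v\cdot\na v+\mu\curl(\beta u)-(\rho^{-1}-1)\cL u+\na\big(\si^2(\pi(\ep\si)-\pi(0))\big).
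\]
The field $g_1$ is bounded in $L^2_tL^{3/2}$. For the first three terms this follows from Proposition \ref{incomp}, Lemma \ref{energy} and \eqref{stream}. By \eqref{Z3} and \eqref{param}, the norm of the last one is at most $C\ep\|V\|_{L^2_tL^\infty}X^2\les\ep^{1-\gamma(2+\ka)}\le1$.

Computing coordinates, we see that
\[
|(\div y,\na\phi)|_{s-1}\les\|y\|_{H^s}+\|\phi\|_{H^s}\qquad\text{if }y\cdot n=0.
\]
We combine this with the product laws
\[
\|\phi\psi\|_{H^s}\les\|\phi\|_{L^\infty}\|\psi\|_{H^s}+\|\psi\|_{L^\infty}\|\phi\|_{H^s},\qquad\|\phi\psi\|_{H^s}\les\|\phi\|_{H^1}\|\psi\|_{H^{s+1/2}}.
\]
For $\omega\times w$ and $g_1$ we argue by duality, using $H^{s+1/2}\subset L^{3/(1-s)}$ and $H^{1-s}\subset L^{6/(1+2s)}\subset L^3$. We obtain
\begin{equation}\label{NF}
|\cN(V)|_{s-1}\les\|V\|_{L^\infty}|V|_s,\qquad|F_1|_{s-1}\les\|g_1\|_{L^{3/2}}+\|v\|_{H^1}|V|_s^{1/2}|V|_{1+s}^{1/2}.
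\end{equation}

Without the source $\cN(V)+F_1$, the equations for the coordinates are
\[
\p_t\hat\si_k-\ep^{-1}\Lambda_k\hat w_k=0,\qquad\p_t\hat w_k+\ep^{-1}\Lambda_k\hat\si_k+\nu\Lambda_k^2\hat w_k=0.
\]
If $\ep\Lambda_k\le2$ and $c>0$ is small, the form $\hat\si_k^2+\hat w_k^2+2c\ep\Lambda_k\hat\si_k\hat w_k$ is comparable to $\hat\si_k^2+\hat w_k^2$. Its derivative along this system is at most $-c\Lambda_k^2(\hat\si_k^2+\hat w_k^2)$. Let $\cR$ act on the $k$-th pair of coordinates by
\[
(1+\Lambda_k^2)^s\begin{pmatrix}1&c\ep\Lambda_k\\c\ep\Lambda_k&1\end{pmatrix}\quad\text{if }1+\Lambda_k<2N_\ep,
\]
and by $0$ otherwise. Then $|\cR W|_{1-s}\les|W|_{1+s}$. We differentiate $\langle V,\cR V\rangle$, and control $P_{>N_\ep}V$ by \eqref{tail} and $\ep^{1-s}X\le1$. This gives
\begin{equation}\label{Y}
Y(t)^2\les1+\int_0^t|\langle\cN(V),\cR V\rangle|+\int_0^t\|v\|_{H^1}|V|_s^{1/2}|V|_{1+s}^{3/2}.
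\end{equation}

\emph{The case $s<\ka$.} We first replace $V$ by $\tV$ in the cubic term. By \eqref{Z1} and \eqref{free},
\begin{equation}\label{tVs}
\|\tV\|_{L^\infty_{t^+}\cH^s\cap L^2_{t^+}\cH^{1+s}}\les1+Y,\qquad\|\tV\|_{L^2_tL^\infty}\les K^{\ka-s}(1+Y).
\end{equation}
The first product law gives
\[
|\cN(V)-\cN(\tV)|_{s-1}\les\|Z\|_{L^\infty}\big(|V|_s+|\tV|_s\big)+\|\tV\|_{L^\infty}|P_{>K}V|_s+\|\tV\|_{L^\infty}|P_{\le K}Z|_s.
\]
The first two terms are $O(\eta(1+Y))$ in $L^2_t$, by \eqref{Z2}, \eqref{tail} and \eqref{tVs}. By \eqref{free} and \eqref{duh}, the $L^2$ norm of the third on $J=J_j\cap[0,t]$ is at most
\[
C\ep^{1/2}K^{1+\ka-s}Y\cdot K^s\ep^{1/2}\|F\|_{L^2(J;L^2)}.
\]
So by \eqref{Z3} it is $O(\eta Y)$ in $L^2_t$. Next, \eqref{NF}, \eqref{tVs} and \eqref{Z1} give $\int_0^t|\langle\cN(\tV),\cR Z\rangle|\les\eta(1+Y)^2$. Altogether,
\begin{equation}\label{repl}
\int_0^t|\langle\cN(V),\cR V\rangle|\les\eta(1+Y)^2+\sum_j\int_{J_j}|\langle\cN(\tV),\cR\tV\rangle|.
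\end{equation}

We decompose the two factors of $\cN(\tV)$ into dyadic blocks of frequencies $N_1\le N_2$, and $\cR\tV$ into blocks of frequency $N_3$. The derivative in $\cN$ can be left in place or moved to the third factor. No boundary term appears, because all the velocities are tangent to $\p\Omega$. Since $\cR$ commutes with $\Lambda$, estimate \eqref{S3} applies to all three factors. H\"older's inequality gives
\[
\int_{J_j}|\langle\cN(\tV),\cR\tV\rangle|\les\ep\sum_{N_1\le N_2}\sum_{N_3}\min(N_2,N_3)N_3^{2s}\prod_{i=1}^3N_i^\theta\|P_{N_i}\tV\|\les\ep[\tV]_\theta[\tV]^2_{\theta+s+1/2},
\]
where we used $\min(N_2,N_3)\le N_2^{1/2+s}N_3^{1/2-s}$. Both $\theta$ and $\theta+s+1/2$ lie in $(s,1+s)$. Let $\zeta=s-s_0>0$. By \eqref{interp}, the last expression is at most $C\int_{J_j}|\tV|_s^{1+\zeta}|\tV|_{1+s}^{2-\zeta}$. From \eqref{Y}, \eqref{tVs} and \eqref{repl} we deduce that
\[
Y(t)^2\le C_1+C_2\big(\|v\|_{L^4_tH^1}+\eta+(t+\ep)^{\zeta/2}\big)(1+Y(t))^3,\qquad Y(0)^2\le C_1.
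\]
By Proposition \ref{incomp} and the compactness of $\cK$, the first bracket is as small as we wish when $T_0$ and $\ep$ are small. Since $Y$ is continuous, we get $Y^2\le2C_1$.

\emph{The case $s\ge\ka$.} We apply the previous case with some $s'\in(1/6,\ka)$, and this fixes $T_0$. By Lemma \ref{str}, estimate \eqref{free} also holds with $\ka$ replaced by a number in $(1/6,s')$. Then the first bound in \eqref{tVs}, written for $s'$, and \eqref{Z2} give $\|V\|_{L^2_tL^\infty}\les1$. By \eqref{NF} and \eqref{Y},
\[
Y(t)^2\les1+\int_0^t\big(\|V\|_{L^\infty}^2+\|v\|_{H^1}^4\big)Y(\tau)^2\,d\tau,
\]
and Gronwall's lemma ends the proof.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
We have
\begin{equation}\label{control}
\int_0^{T'}\big(|V|_{1+s_0}^2+\|v\|_{H^1}^4\big)\les1.
\end{equation}
If $s=s_0=0$, this follows for every $T'\le T$ from Lemma \ref{energy} and Proposition \ref{incomp}. Otherwise it follows for $T'\le T_0$ from Propositions \ref{Hs} and \ref{incomp}. The same results give the bound on $U$ in $L^\infty_{T'}H^s\cap L^2_{T'}H^{1+s}$.

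It remains to bound $X$. We insert $U=(0,v)+Z+\tV$ in Proposition \ref{cubic}. For the incompressible part,
\[
\int_0^t\|\na v\|_{L^3}^3\les\int_0^t\|v\|_{H^1}E^{1/2}D^{3/2}\le X(t)^{3/2}\Big(\int_0^t\|v\|_{H^1}^4X(\tau)^2\,d\tau\Big)^{1/4}.
\]
For the remainder, the Gagliardo--Nirenberg inequality $\|\na Z\|_{L^4}^2\les\|Z\|_{L^\infty}\|Z\|_{H^2}$ and Lemma \ref{approx} give
\[
\int_0^t\|\na Z\|_{L^3}^3\les\|Z\|_{L^\infty_tH^1}\|Z\|_{L^2_tL^\infty}\|Z\|_{L^2_tH^2}\les\eta X(t)^2.
\]
For the free waves, \eqref{S3} and \eqref{interp} give the precise form of \eqref{heur}:
\[
\int_{J_j}\|\na\tV\|_{L^3}^3\les\int_{J_j}[\tV]_{1+\theta}^3\les\int_{J_j}|\tV|_{1+s_0/2}^2|\tV|_2\le\int_{J_j}|\tV|_{1+s_0}|\tV|_1|\tV|_2.
\]
We sum over $j$, and use $|\tV(\tau)|_1\les X(\min(\tau,t))$ and \eqref{Z1} with $r=s_0$. This yields
\[
\int_0^t\|\na\tV\|_{L^3}^3\les\eta X(t)^2+X(t)\Big(\int_0^t|V|_{1+s_0}^2X(\tau)^2\,d\tau\Big)^{1/2}.
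\]
By Young's inequality,
\[
X(t)^2\les\ep^{-2\alpha}+\int_0^t\big(|V|_{1+s_0}^2+\|v\|_{H^1}^4\big)X(\tau)^2\,d\tau.
\]
Gronwall's lemma and \eqref{control} give $X(T')\les\ep^{-\alpha}$. \qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We use the classical local theory at fixed Mach number; see \cite{H2} and \cite[Theorem 5.1]{MRS}.

\begin{thm}\label{local}
Let $U_0\in H^2(\Omega)^4$, with $\inf\rho_0>0$ and $u_0$ satisfying \eqref{BC}. Then \eqref{CNS}--\eqref{BC} has a unique strong solution on a time interval whose length is bounded from below in terms of $\ep$, $\|U_0\|_{H^2}$ and $\inf\rho_0$.
\end{thm}

Let $T_0$ be given by Proposition \ref{apriori}. In the case of Theorem \ref{thm2}, it is any prescribed time smaller than $T^*(\cK)$. For small $\ep$ we have $\rho_0\ge1/2$ and $X(0)\le M\ep^{-\alpha}<\ep^{-\gamma}$. Consider the maximal strong solution. As long as $t\le T_0$ and $X(t)\le\ep^{-\gamma}$, Proposition \ref{apriori} gives
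\[
X(t)\le C\ep^{-\alpha}\le\tfrac12\ep^{-\gamma}.
\]
Since $X$ is continuous, this bound holds at every time $t\le T_0$ at which the solution exists. It controls $\|U\|_{H^2}$ and implies $1/2\le\rho\le2$. By Theorem \ref{local}, the solution exists on $[0,T_0]$, and Proposition \ref{apriori} gives \eqref{main}.

We now prove global existence in the channel when $a>0$ and $T^*(\cK)=\infty$. In this case $B=2a\,\mathrm{Id}$, and $\fa$ is coercive on tangent $H^1$ fields. Hence, as long as $1/2\le\rho\le2$, identity \eqref{enid} gives
\begin{equation}\label{glob}
\|U(t)\|^2+\int_0^t\|v\|_{H^1}^2\le M_1^2,
\end{equation}
with $M_1$ independent of $t$ and $\ep$. Coercivity also implies that small solutions of \eqref{INS} are global. So there is $c_1>0$ such that the set $\cK_1=\{z\in\cV^1:\|z\|_{H^1}\le c_1\}$, which is compact in $\cV^{1/2}$, satisfies $T^*(\cK_1)=\infty$.

Let $T_1=2M_1^2/c_1^2$ and $\mathcal Y=\mathcal Y^\ep_{0,\alpha}(M+M_1+1,\cK\cup\cK_1)$. Suppose that the solution exists up to a time $t_j$, with $1/2\le\rho\le2$, and that $U(t_j)\in\mathcal Y$. This is true for $t_0=0$. By the first part of the proof, if $\ep$ is small enough independently of $j$, the solution extends to $t_j+2T_1$ with the same density bounds.

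By Lemma \ref{energy}, the subset of $[t_j,t_j+2T_1]$ where $E>\ep^{-\alpha}$ has measure $O(\ep^{2\alpha})$. By \eqref{glob}, the subset where $v\notin\cK_1$ has measure at most $T_1/2$. Hence there is $t_{j+1}\in[t_j+T_1,t_j+2T_1]$ with $U(t_{j+1})\in\mathcal Y$. By induction the solution is global. \qed

\section{Proof of Theorem \ref{thm3}}

Assumption \eqref{boot} now holds with $T'=T_0$. By \eqref{small} and \eqref{main},
\[
\|\rho-1\|_{L^\infty}\les\ep^{1/2}E\les\ep^{1/2-\alpha}.
\]
The convergence of $\PP u$ is Proposition \ref{incomp}. Finally, $\QQ u=\p_t\xi-m'$ tends to $0$ in the sense of distributions by \eqref{mxi}. It is bounded in $L^2_{T_0}H^1$, so it tends to $0$ weakly in that space. \qed

\section{Appendix}

Blair, Smith and Sogge \cite[Theorem 1.1]{BSS} proved the following estimate for solutions $\phi$ of the Neumann wave equation on a compact three-dimensional manifold with smooth boundary. If $2<p\le\infty$, $2\le q<\infty$, $3/p+2/q\le1$ and $r=3/2-1/p-3/q$, then
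\[
\|\phi\|_{L^p(0,1;L^q)}\les\|\phi(0)\|_{H^r}+\|\p_\tau\phi(0)\|_{H^{r-1}}.
\]
In particular, for these exponents,
\begin{equation}\label{BSS}
\|e^{\pm i\tau\Lambda}P_N\phi\|_{L^p(0,1;L^q)}\les N^{3/2-1/p-3/q}\|\phi\|.
\end{equation}
In the channel, a Neumann wave extends by even reflection to a periodic wave on $\mathbb R^3$. Finite speed of propagation and the Euclidean Strichartz estimates \cite{KeT} then give \eqref{BSS} whenever $p>2$, $q<\infty$ and $1/p+1/q\le1/2$.

\subsection*{Admissible exponents}
Interpolating \eqref{BSS} for $p=q=5$ with the conservation of the $L^2$ norm gives \eqref{adm} with the power $N^{7/18}$. So $1/6$ is always admissible. In the channel we can use $p=q=4$, which gives $N^{1/3}$. So $0$ is admissible there.

The bound conjectured in \cite{SS} and proved in \cite{cl} reads, in dimension three,
\[
\|\mathbf 1_{[j,j+1)}(\Lambda)\phi\|_{L^q}\les(1+j)^{\frac76(\frac12-\frac1q)}\|\phi\|,\qquad2\le q\le22/5.
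\]
We use it with $q=3$, following the argument of Burq, Lebeau and Planchon \cite{BLP}. Let $\phi_j=\mathbf 1_{[j,j+1)}(\Lambda)P_N\phi$, so that $e^{i\tau\lfloor\Lambda\rfloor}P_N\phi=\sum_je^{ij\tau}\phi_j$. The Hausdorff--Young, Minkowski and H\"older inequalities give
\[
\|e^{i\tau\lfloor\Lambda\rfloor}P_N\phi\|_{L^3((0,2\pi)\times\Omega)}\les\Big(\sum_j\|\phi_j\|_{L^3}^{3/2}\Big)^{2/3}\les N^{\frac7{36}+\frac16}\|\phi\|=N^{13/36}\|\phi\|.
\]
Since $\Lambda-\lfloor\Lambda\rfloor$ is bounded on $L^2$, Duhamel's formula gives the same bound for $e^{i\tau\Lambda}$. Thus $1/12$ is admissible.

\begin{lem}\label{str}
Estimate \eqref{S3} holds if $s_0$ is admissible. Estimate \eqref{Sinf} holds for every $\ka\in(1/6,1/2)$, and for every $\ka\in(0,1/2)$ in the channel.
\end{lem}
\begin{proof}
Write $e^{\pm i\tau\Lambda}W=(\phi_1,N^{-1}\na\phi_2)$, with $\phi_2$ of mean zero. The functions $\phi_i$ and $N^{-2}\Delta\phi_i$ are scalar waves of the form $e^{\pm i\tau\Lambda}P_N\phi$ with $\|\phi\|\les\|W\|$. The $W^{2,q}$ estimate for the Neumann problem and the Gagliardo--Nirenberg inequalities give
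\begin{align*}
\|\phi_i\|_{W^{j,3}}&\les N^j\big(\|\phi_i\|_{L^3}+N^{-2}\|\Delta\phi_i\|_{L^3}\big),&&j\le2,\\
\|\phi_i\|_{W^{j,\infty}}&\les N^{j+3/q}\big(\|\phi_i\|_{L^q}+N^{-2}\|\Delta\phi_i\|_{L^q}\big),&&j\le1,\quad3<q<\infty.
\end{align*}
The first line and \eqref{adm} give \eqref{S3} after rescaling time.

For \eqref{Sinf}, let $1/p=1/2-\ka$. Then $p>3$, or $p>2$ in the channel, so \eqref{BSS} holds for some finite $q>3$. The second line gives
\[
\|e^{\pm i\tau\Lambda}W\|_{L^p(0,1;L^\infty)}\les N^{1+\ka}\|W\|.
\]
Rescaling time produces the factor $\ep^{1/p}$, and H\"older's inequality on $J$ produces the factor $|J|^\ka$.
\end{proof}

\end{document}
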